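# Classical spin liquid at finite spin dimensionality: Exact results for the $D$-component antiferromagnet on the *kagomé* lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** The classical *kagomé* antiferromagnet is solvable when the number $D$ of spin components is infinite. It is then a spin liquid down to $T=0$, with pinch points and dipolar correlations. We prove that the absence of order and the pinch points survive for every $D\ge5$, without expanding in $1/D$. In the limit $T\to0$ there is no magnetic or multipolar long-range order. The pinch points and the associated $1/r^2$ tail have exactly their $D=\infty$ form, with an amplitude that is positive and at most the $D=\infty$ value. The correlation length is at least of order $T^{-1/2}$. For every $D\ge2$, including the Heisenberg case, the flat-band intensity increases monotonically from the zone center to the $\sqrt3\times\sqrt3$ wave vector, which is the only possible position of a Bragg peak. Should several Gibbs states coexist, the results refer to one selected by an infinitesimal exchange. For $D\ge5$ the $\sqrt3\times\sqrt3$ moment vanishes in all of them.

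## I. Introduction

The nearest-neighbor antiferromagnet on the *kagomé* lattice has a macroscopically degenerate ground state, so its behavior as $T\to0$ is decided by entropy. Garanin and Canals [1] solved the model for $D=\infty$ and found no order even at $T=0$. All the weight of the correlation matrix goes into a dispersionless band. The correlation function (CF) decays as $1/r^2$, the neutron cross section develops the singularities now called pinch points, and the correlation length grows as $T^{-1/2}$.

The situation at finite $D$ is less clear. For $D=3$, fluctuations select coplanar states [2,3]. There is analytical and numerical evidence for $\sqrt3\times\sqrt3$ order as $T\to0$ [4,5], and a recent resummation of the $1/D$ series predicts a saturated moment [6]. High-temperature series favor the same wave vector [7]. Simulations show no coplanar selection for $D\ge4$ [3], and mode counting confines such selection to small $D$ [8]. For the pyrochlore lattice the dipolar form has been argued to persist to all orders in $1/D$ [9]. The rigorous $1/D$ expansion [10] applies to ferromagnets at fixed temperature. We know of no published proof, at any finite $D$, that the *kagomé* correlations are dipolar or that order is absent as $T\to0$.

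The Mermin–Wagner theorem does not answer the question, since its bounds become empty in this limit. The ground states are foldings of a sheet of rigid triangles [11], and elastic sheets can keep orientational order in two dimensions [12].

Our approach has two parts. The first is reflection positivity [13] in three directions at once. The moment representation that it gives along one direction is standard; see Ref. 14, and Ref. 15 for a recent application to frustrated quantum magnets. The chessboard estimate is transferred to infinite volume by the averaging idea of Hadas and Peled [16]. The second part is a Bogoliubov-type inequality [17] for deformations that conserve the energy exactly, and which therefore remains useful at $T=0$. As in Refs. 18, the deformation is kept rigid on dangerous clusters. We show that these clusters are rare by building configurations row by row, as was done for ground states in Ref. 8.

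Section II describes the model and states the results. Section III establishes reflection positivity, and Sec. IV derives the scattering cross section for all $D$. Section V gives the thermodynamic estimates for $D\ge5$, which are applied to the real-space CF's in Sec. VI. Open points are discussed in Sec. VII.

## II. Lattice structure and the Hamiltonian

We identify the *kagomé* sites with the midpoints of the edges $x=(i,i+a_l)$ of a triangular lattice. Here $a_1=(1,0)$, $a_{2,3}=(-1/2,\pm\sqrt3/2)$, and $l$ labels the sublattice. Our unit of length is twice that of Ref. 1. With unit exchange, and up to a constant,

$$H=\frac12\sum_\triangle|L_\triangle|^2,\qquad L_\triangle=\sum_{x\in\triangle}s_x,\qquad s_x\in\mathbb R^D,\quad |s_x|=1. \tag{2.1}$$

The edges of each face are oriented cyclically. A ground state is therefore a gradient, $s_x=\nabla_xh\equiv h_{i+a_l}-h_i$, of heights $h_i\in\mathbb R^D$.

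Let $\mathcal C(x,y)=\langle s_x\cdot s_y\rangle$. Its Fourier transform $S_{ll'}(q)$ is a priori a matrix-valued measure, whose trace has zone average 3. Put $q_l=q\cdot a_l$, $\alpha_l=2\sin(q_l/2)$, and $\hat q^2=\sum_l\alpha_l^2$. On ground states, for $q\ne0$,

$$S_{ll'}=\alpha_l\alpha_{l'}G(q),\qquad \sigma(q)\equiv\hat q^2G(q). \tag{2.2}$$

Here $G$ is the spectrum of the heights and $\sigma$ is the flat-band eigenvalue. The solution of Ref. 1 is $\sigma\equiv3$. We write $\Gamma$ for the zone center, $M$ for the midpoints of the zone edges, and $K$ for the corners, which carry the $\sqrt3\times\sqrt3$ order.

All Gibbs states below are translation invariant. Their uniqueness at low $T$ is not known, so we must say which one is meant. Call a Gibbs state *selected* if it is invariant under $O(D)$ and the point group and maximizes

$$\mathcal F=\sum_{x\in\rm cell}\ \sum_{y\ne x}\mathcal J(x,y)\,\mathcal C(x,y),\qquad \mathcal J=|x-y|^{-4}, \tag{2.3}$$

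among all Gibbs states at that temperature. Selected states exist by compactness and averaging. If the Gibbs state is unique, no choice is involved. A *zero-temperature state* is a weak limit of selected states as $T\to0$. It is supported on ground states.

**Theorem 1.** Let $D\ge2$. In every zero-temperature state:

(a) There are no $\delta$ peaks except possibly at $K$. The function $\sigma$ is smooth away from $\Gamma$ and $K$. It is nondecreasing along every ray from $\Gamma$ to the zone boundary, and along the boundary from $M$ to $K$.

(b) $\sigma$ has a direction-independent limit $\sigma_0\in[0,3]$ at $\Gamma$.

(c) Let $\mathcal C_K$ be the contribution of arbitrarily small, smoothly cut off neighborhoods of the corners. With $r=x-y$,

$$\mathcal C-\mathcal C_K=\frac{\sigma_0}{2\sqrt3\,\pi}\,\frac{(a_l\cdot a_{l'})r^2-2(a_l\cdot r)(a_{l'}\cdot r)}{r^4}+o(r^{-2}). \tag{2.4}$$

For $l=l'$ and $r\perp a_l$, the full CF satisfies $\liminf r^2\mathcal C\ge\sigma_0/(2\sqrt3\pi)$.

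**Theorem 2.** Let $D\ge5$. There are $c,C,T_0>0$, depending only on $D$, such that:

(a) $\sigma_0\ge c$ in every zero-temperature state.

(b) In every such state, $|\mathcal C(x,y)|\le C(\ln\ln r)^{-1/2}$ for large $r$. More generally, let $F$ be a polynomial in the spins near the origin with zero average over $SO(D)$. Let $F'$ be a smooth function of finitely many spins beyond distance $r$. Then $|\langle FF'\rangle|\le C_F\|F'\|_\infty(\ln\ln r)^{-1/2}$.

(c) The $\sqrt3\times\sqrt3$ moment vanishes in every limit of Gibbs states as $T\to0$, selected or not.

(d) If a selected state at $T<T_0$ satisfies $|\mathcal C|\le{\rm const}\times e^{-r/\xi}$, then $\xi\ge cT^{-1/2}$.

## III. Reflection positivity

Call the lines of the triangular lattice *mirrors*, and write $\bar y$ for the mirror image of $y$. A mirror passes through *kagomé* sites but cuts no triangle. Its two sides therefore interact only through the spins on it. On a torus this gives reflection positivity for one family of mirrors. We need all three families together, and this is the purpose of the selection. In this section $T>0$ is fixed and constants may depend on it.

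### A. Positivity of the correlation function

The matrix $|x-\bar y|^{-4}$, with $x,y$ strictly on one side of a mirror, is positive semidefinite. Indeed, it is a positive superposition of the free Green functions $K_0(m|x-\bar y|)$. We may also use in Eq. (2.3) any $\mathcal J=\mathcal J_0+\varepsilon|x-y|^{-4}$ with $\varepsilon>0$, where $\mathcal J_0$ has the lattice symmetry, decays exponentially, and has the same positivity. No constant in the theorems depends on this choice.

**Lemma 1.** In a selected state, and hence in a zero-temperature state, the matrix $\mathcal C(x,\bar y)$ with $x,y$ in a closed half-plane bounded by the mirror is positive semidefinite.

*Proof.* Let $\mu$ be selected. Fix $m$ and a large multiple $n$ of $m$. Take an $n\times n$ parallelogram between two horizontal mirrors, and condition on the spins $\eta$ outside it. Cut it along every $m$th mirror. Let $Y_j$ be the spins on the $j$th cut, and $B_j$ those of the closed slab between $Y_j$ and $Y_{j+1}$. Given $\eta$ and $Y_j$, the parts above and below the cut are independent.

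For given $j$ and $\eta$, stack copies of $B_j$ and of its mirror image alternately into an infinite column. Each copy has the conditional law of $B_j$. Neighboring copies share their boundary spins and are independent given them. Fill the plane with independent columns.

The entropy per copy is $\mathcal S(B_j)-\frac12\mathcal S(Y_j)-\frac12\mathcal S(Y_{j+1})$. By the Markov property, its sum over $j$ is the entropy of the parallelogram up to $O(n)$. The same holds for the energy. After averaging over $j$, $\eta$, and translations, the free energy per site thus exceeds its equilibrium value by $O(1/n)$. The translation-invariant minimizers of the free energy are exactly the Gibbs states [19]. Hence any limit point $\mu_m$ as $n\to\infty$ is a Gibbs state.

Now compare $\mathcal F(\mu_m)$ with $\mathcal F(\mu)$. Pairs within one slab contribute equally. Pairs separated by two or more cuts contribute $o(1/m)$. For $x$ above a cut, put

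$$u_x=\mathbb E[s_x|Y_j,\eta],\qquad v_x=\mathbb E[s_{\bar x}|Y_j,\eta],\qquad d_x=u_x-v_x .$$

The pair $(x,\bar y)$ has correlation $\mathbb E\,u_x\cdot v_y$ in $\mu$. In $\mu_m$ it has correlation $\mathbb E\,u_x\cdot u_y$ at half of the cuts and $\mathbb E\,v_x\cdot v_y$ at the other half. Since $\mathcal F(\mu_m)\le\mathcal F(\mu)$, letting $m\to\infty$ along a subsequence gives

$$\sum_{x,y}\mathcal J(x,\bar y)\,\Delta(x,y)\le0 . \tag{3.1}$$

Here $x$ runs over one horizontal period, and $\Delta$ is the limit of $\mathbb E\,d_x\cdot d_y$ averaged over cuts and horizontal shifts.

The kernel $\Delta$ is bounded and positive semidefinite. Both parts of $\mathcal J$ therefore contribute nonnegatively to Eq. (3.1), and the $|x-\bar y|^{-4}$ part vanishes. Represent $\Delta$ as the Gram matrix of Hilbert-space vectors, again called $d_x$, and put $\Phi(z)=\sum_y|z-\bar y|^{-4}d_y$. Apply the Schwarz inequality for the form (3.1), with the second family of vectors placed on the horizontal translates of a point $z$. It gives $\Phi(z)=0$ for every $z$ above the mirror. But $\Phi$ is real analytic away from the points $\bar y$, so it vanishes identically. Its singularities then show that all $d_y=0$.

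Finally, for any real $f$ of finite support,

$$\sum f_xf_y\,\mathcal C(x,\bar y)=\mathbb E\,u(f)\cdot v(f)\ge-\tfrac14\mathbb E|d(f)|^2,$$

and the averaged right side tends to zero. Sites on the mirror have $d_x=0$ and may be included. ∎

### B. Chessboard estimate

Tile the plane with triangles of side $b$ bounded by mirrors. Let $f\ge1$ be a bounded function of the spins in one closed tile, and let $f_\tau$ be its reflected copies. By pressure we mean the logarithm of the partition function per unit volume. Let $\Psi$ be the increase of the pressure per tile caused by inserting all the $f_\tau$.

**Lemma 2.** In every Gibbs state, $\langle\prod_{\tau\in I}f_\tau\rangle\le e^{|I|\Psi}$ for every finite set $I$ of tiles.

*Proof.* First let $I$ be periodic, and let $\Psi(I)$ be the corresponding increase of the pressure. On a wide cylinder, bound the product of the transfer operators of successive strips of tiles by the product of their norms. Each norm gives the pressure of the pattern $I_j$ generated by reflecting one strip. Thus $\Psi(I)$ is at most the average of the $\Psi(I_j)$.

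Call a side between a tile in $I$ and a tile outside it a wall. The passage to the $I_j$ removes all walls parallel to the strips. On average it preserves the density of $I$ and that of the other walls. Choosing the direction with the most walls reduces the mean wall density $\omega$ by a factor $2/3$ or better, and we iterate. Cutting the plane into boxes of side $\ell$ shows that

$$|\Psi(I)-{\rm dens}(I)\Psi|\le C(\ell^{-1}+\ell^2\omega).$$

Letting first $\omega\to0$ and then $\ell\to\infty$ gives $\Psi(I)\le{\rm dens}(I)\Psi$.

For finite $I$ put $F=\prod_If_\tau$. Choose $m=\lfloor\epsilon n^2\rfloor$ independent uniform translates of $F$ from an $n\times n$ block of the translations generated by the reflections. By Jensen's inequality, their product has mean at least $\langle F\rangle^m$. Discard every copy that overlaps an earlier one. Each copy is discarded with conditional probability $O(\epsilon)$, at a bounded cost. Hence some set $I'$ of at most $m|I|$ tiles satisfies

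$$\langle F\rangle^m\le(1+C\epsilon)^m\Big\langle\prod_{I'}f_\tau\Big\rangle .$$

Repeating $I'$ periodically bounds the last average by $\exp[m|I|\Psi+O(n)]$. Let $n\to\infty$ and then $\epsilon\to0$. ∎

## IV. Neutron-scattering cross section

Here we prove Theorem 1. Use the coordinates $p=q_1$ and $k=(q_2-q_3)/2=\sqrt3q_y/2$, in which

$$\hat q^2=6-2\cos p-4\cos(p/2)\cos k .$$

The sites of sublattice 1 lie on the horizontal mirrors. For a smooth $\psi(p)\ge0$, let $c_n=\int\psi(p)e^{ikn}S_{11}$. By Lemma 1 the matrix $(c_{n+m})_{n,m\ge0}$ is positive semidefinite. Since $c_n$ is bounded, Hamburger's theorem gives $c_n=\int_{-1}^1\lambda^{|n|}\nu(d\lambda)$ with $\nu\ge0$. Thus, for $\sin k\neq0$, the $\psi$-average of $S_{11}$ is a positive superposition of the Poisson kernels

$$P_\lambda(k)=\frac{1-\lambda^2}{1-2\lambda\cos k+\lambda^2}. \tag{4.1}$$

Since $|1-\lambda e^{\pm ik}|\ge|\sin k|$, Cauchy's estimate gives

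$$|\partial_k^mP_\lambda|\le C_m|\sin k|^{-m}P_\lambda . \tag{4.2}$$

As $S_{11}=4\sin^2(p/2)\,G$, the measure $G$ obeys Eq. (4.2) unless $q_1\equiv0$ or $q_2\equiv q_3$ modulo $2\pi$.

The other two families of mirrors give the same bounds in two other directions. Two of the three directions can fail together only if $q_1\equiv q_2\equiv q_3$, that is, at $\Gamma$ or $K$. Elsewhere, the pure derivatives of $G$ of every order along two independent directions are measures. After localization its Fourier transform thus decays faster than any power, and $G$ is smooth. Moreover $|\nabla G|\le CG$ locally, so $G$ is either identically zero or strictly positive away from $\Gamma$ and $K$. The first case is trivial, and we assume the second.

There is no $\delta$ peak at $\Gamma$. By symmetry and the constraint $L_\triangle=0$, its matrix would be $m_0(3\delta_{ll'}-1)$ with $m_0\ge0$. Apply Lemma 1 to the sites of sublattice 2 in a large box. Their images belong to sublattice 3, so $-m_0\ge0$.

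Two further properties pass from Eq. (4.1) to $G$, for $0<k<\pi$ and, by continuity, for all $p$:

1. $G\sin^2(k/2)$ is nondecreasing in $k$.
2. $1/G$ is a concave function of $\cos k$.

The second holds because $1/P_\lambda$ is linear in $\cos k$ and the harmonic mean is concave.

For $p=0$ we have $\sigma=8G\sin^2(k/2)$. Hence $\sigma$ is nondecreasing along $\Gamma M$ and has a limit $\sigma_0$ along it.

Now fix $0<p\le\pi$. The point $k_*=p/2$ lies on another segment $\Gamma M$, at angle $30^\circ$. This is a symmetry axis, so $\nabla\sigma$ points outward along it and $\partial_k\sigma\ge0$ at $k_*$. The function $1/G-\hat q^2/\sigma(p,k_*)$ is concave in $\cos k$, vanishes at $k_*$, and has nonpositive $k$ derivative there. It is therefore nonpositive for $k\ge k_*$, which means $\sigma(p,k)\ge\sigma(p,k_*)$. Concavity also shows that the sublevel sets of $\sigma(p,\cdot)$ are intervals. Consequently

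$$\partial_k\sigma\ge0\qquad\text{for}\quad 0\le p\le\pi,\quad p/2<k<\pi . \tag{4.3}$$

This region contains the part of the zone between the angles $30^\circ$ and $90^\circ$. Reflection in the $60^\circ$ axis shows that $\sigma$ is nondecreasing there in both the $90^\circ$ and the $30^\circ$ direction, and hence along rays. On the zone edge $MK$, symmetry makes $\nabla\sigma$ tangent to the edge, and Eq. (4.3) directs it toward $K$. This proves (a).

In the same sector, for $k\le k_0$, we have $\sigma_0\le\sigma(p,k)\le\sigma(p,k_0)$. Letting $p\to0$ and then $k_0\to0$ gives $\sigma\to\sigma_0$. Since $\sigma\ge\sigma_0$ everywhere, the sum rule gives $\sigma_0\le3$. This proves (b).

In the normalization of Ref. 1 the cross section is $\frac13\sum_{ll'}S_{ll'}$. At a small distance $\delta q$ from the reciprocal lattice point $(0,4\pi/\sqrt3)$, it is

$$\left[\frac{\sigma_0}{3}+o(1)\right]\frac83\,\frac{\delta q_x^2}{\delta q_x^2+\delta q_y^2}. \tag{4.4}$$

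This is the pinch point of the $D=\infty$ model, multiplied by $\sigma_0/3$.

For $|q|\le1$, monotonicity in the two directions bounds $\sigma(q)$ by its values on a region of fixed area. The sum rule then gives $\sigma(q)\le C$ with a universal constant. It follows that

$$\langle|h_i-h_j|^2\rangle\le C\ln(2+|i-j|). \tag{4.5}$$

For (c), apply the smoothness argument to $\epsilon^2G(\epsilon q)$ on a fixed annulus. It gives $|\partial^\beta\sigma|\le C_\beta|q|^{-|\beta|}$ near $\Gamma$. Interpolating with (b) improves this to $\partial^\beta(\sigma-\sigma_0)=o(|q|^{-|\beta|})$. The shell $|q|\sim2^{-j}$ then contributes $o(4^{-j})\min\{1,(2^{-j}r)^{-3}\}$ to the transform of $\alpha_l\alpha_{l'}(\sigma-\sigma_0)/\hat q^2$. The sum over shells is $o(r^{-2})$, and smooth parts decay faster than any power. What remains is $\sigma_0/3$ times the $D=\infty$ CF, whose asymptotic form [1] gives Eq. (2.4).

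For $l=l'=1$ and vertical $r$, choose a cutoff $\psi(p)\geq0$ that equals 1 near $p=\pm2\pi/3$ and vanishes near $p=0$. The two sites are an even number $n$ of rows apart. Hence $\mathcal C_K=\int\lambda^n\,d\nu\ge0$, which proves the last assertion. ∎

## V. Thermodynamics and degenerate configurations

From now on $D\ge5$, and constants depend only on $D$.

### A. Free energy

Let $ds$ be the normalized measure on the sphere, and let $\varphi_T(L)=(2\pi T)^{-D/2}e^{-|L|^2/2T}$. Let $\mathcal P$ be the pressure per cell of the weight $\prod_\triangle\varphi_T(L_\triangle)$.

The norm of the transfer operator between adjacent mirrors is at least its matrix element between constant functions. That element is the partition function of a ring of corner-sharing triangles. Hence, for $T\le1$,

$$\mathcal P\ge2\ln\int\varphi_T(s_1+s_2+s_3)\,ds_1ds_2ds_3\ge-C .$$

For an upper bound, add the vertices of the triangular lattice row by row, from left to right. A new vertex has three *parents*: its W, SW, and SE neighbors. Let $u$ and $v$ be the known spins on the edges from SW to W and from SW to SE, with signs adjusted to these directions. The step adds three spins $w,w',u'$ with the measure

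$$d\mathcal K=\varphi_T(w-u-w')\,\varphi_T(w-v-u')\,dw\,dw'\,du' .$$

The next step starts from $u'$ and from the next spin $v'$ of the lower row. Put $t=|u-v|$ and $t'=|u'-v'|$.

Change variables to $A=w-w'$ and $B=w-u'$. These are independent Gaussian vectors with means $u,v$ and variance $T$. Let $r_c$ be the circumradius of the triangle $(0,A,B)$. The three length constraints put $w$ on a $(D-3)$-sphere of radius $\rho=(1-r_c^2)^{1/2}$. This sphere is centered at the circumcenter and is perpendicular to the triangle. The Jacobian is proportional to $\rho^{D-4}/|A\wedge B|$. With a bar denoting the average over the sphere,

$$\int F\,d\mathcal K=c_D\,\mathbb E\left[\frac{r_c\,\rho^{D-4}}{|A||B||A-B|}\,\overline F\,;\ r_c<1\right]. \tag{5.1}$$

For $D\ge5$, a Gaussian average of $|\cdot|^{-4}$ centered at $y$ is at most $C|y|^{-4}$. Hölder's inequality therefore gives, for any event $\mathcal E$ concerning $A$ and $B$, the first of the bounds

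$$\mathbb E\left[\frac{1_{\mathcal E}}{|A||B||A-B|}\right]\le\frac Ct\,\mathbb P(\mathcal E)^{1/4},\qquad \overline{|u'-y|^{-a}}\le C_a\rho^{-a}\quad(0<a<2). \tag{5.2}$$

The second holds for every $y$, because the sphere has dimension at least 2. Since $\rho^{D-5}\le1$, we obtain

$$\int_{\mathcal E}\frac{t}{|u'-y|}\,d\mathcal K\le C_0\,\mathbb P(\mathcal E)^{1/4}. \tag{5.3}$$

Call $\int_U(t/t')\,d\mathcal K$ the *weight* of an event $U$ at a step. The total weight is at most $C_0$, whatever the earlier spins. The factors $t/t'$ telescope along each row, so $\mathcal P\le\ln C_0$.

Thus $\mathcal P$ is bounded as $T\to0$. The pressure of $e^{-H/T}$ is $\mathcal P+D\ln(2\pi T)$ and is convex in $1/T$. Comparing $T$ with $2T$ gives, in every Gibbs state,

$$\langle|L_\triangle|^2\rangle\le CT\qquad(T\le1/2). \tag{5.4}$$

### B. Degenerate triangles are rare

Displace the three vertices of a triangle by vectors $X_i$. The 15 incident spins then change by $\nabla_xX$. Let $Q_\triangle$ be the Gram determinant of the 15 linear forms $X\mapsto s_x\cdot\nabla_xX$. It is an $O(D)$-invariant polynomial in these spins. If $Q_\triangle\ne0$, the 15 lengths can be adjusted independently.

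**Lemma 3.** For every $\epsilon>0$ there are $\delta,T_0>0$ with the following property. In every Gibbs state with $T<T_0$, and in every limit of such states,

$${\rm Prob}\{Q_\triangle\le2\delta\ \text{for all}\ \triangle\in I\}\le\epsilon^{|I|}$$

for all finite sets $I$ of triangles.

*Proof.* Consider closed events depending on finitely many spins. Call such an event *negligible* if, for each $\epsilon$, it has a neighborhood $U$ such that any $n$ distinct translates of $U$ occur together with probability at most $\epsilon^n$, in all Gibbs states at small enough $T$. By compactness it suffices to show that $\{Q_\triangle=0\}$ is negligible.

Negligibility is preserved by lattice symmetries and finite unions. Also, $\mathcal A$ is negligible if some $\mathcal A_0$ is negligible and so is every closed subset of $\mathcal A\setminus\mathcal A_0$. To see this, remove a neighborhood of $\mathcal A_0$ first. We may thus always assume that we stay a fixed distance away from events already treated.

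*Criterion.* Suppose that $\mathcal A$ depends on a fixed set of spins, all placed at or before a certain step. Suppose that it has neighborhoods $U$ whose weight at that step is arbitrarily small, uniformly in the earlier spins, for small $T$. Then $\mathcal A$ is negligible.

To prove this, enclose the spins in a tile of side $b$ and take $f=1+\Lambda1_U$. Choose the weight of $U$ below $(1+\Lambda)^{-6}$. The tiles form six classes under translations, related by lattice symmetries. Hölder's inequality reduces $\Psi$ to the pressure with $f^6$ inserted on one class. There, every step has total weight at most $C_0+1$. Since $\mathcal P\ge-C$, we get $\Psi\le Cb^2$, independently of $\Lambda$. By Lemma 2, $n$ translates within one class have probability at most $(e^{Cb^2}/\Lambda)^n$. Any set of translates has a fraction $1/(3b^2)$ in one class of a suitably shifted tiling. As $\Lambda$ is arbitrary, the criterion follows.

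We apply it in six steps.

*(i) Excited triangles.* The event $\{|L_\triangle|\ge\eta\}$ is negligible by Eq. (5.3). From now on we need only consider ground-state patches. In these, $0\le t\le\sqrt3$ and $\rho^2=(3-t^2)/(4-t^2)$.

*(ii) Flat steps, $t=\sqrt3$.* Here $w=u+v$ and $u'=u$. If also $t'=0$, then $u=v'$. At the preceding step, the event $\{|u-v'|<\eta,\ t>1\}$ has weight at most $C_0\eta$ by Eq. (5.3). So this case is negligible. If instead $t'\ge\eta$, the weight at the present step is small by Eqs. (5.1) and (5.2). The reason is that $\rho\to0$ in probability as $t\to\sqrt3$ and $T\to0$.

*(iii) Folded steps, $t'=0$.* By (ii) we may assume $t\le\sqrt3-\eta$. On $\rho\ge\rho_0$, the event $t'<\eta'$ has weight at most $C\eta'^{1/2}\rho_0^{-3/2}$, by Eq. (5.2) with $a=3/2$. By Eq. (5.3), it remains to show that $\mathbb P(r_c<1,\ \rho<\rho_0)$ can be made small.

This is clear for $t\ge t_0>0$. For $t<t_0$ small, $A$ and $B$ are with high probability close to $e=(u+v)/|u+v|$. By the sine rule, $r_c\approx1$ then forces the angle between $A-B$ and $e$ to be close to $30^\circ$ or $150^\circ$. Now $(A-B)\cdot e$ is a centered Gaussian variable independent of the other components. The logarithm of the absolute cotangent of this angle therefore has a universally bounded density, and the probability is small.

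*(iv) Generic steps.* Let $\eta\le t\le\sqrt3-\eta$. A closed event determined at this step is negligible if, for all earlier spins, it has zero measure on the sphere of the new vertex at $T=0$. Indeed, Eq. (5.3) allows us to take $(A,B)$ close to $(u,v)$, where $\rho$ is bounded below. There $\overline{1_U/t'}\le C(\overline{1_U})^{1/3}$. By compactness, $\overline{1_U}$ is uniformly small for a small neighborhood $U$.

The sphere and the three parents together span $\mathbb R^D$. Hence the sphere meets any proper affine subspace containing the parents in a null set.

*(v) Five spins at a vertex.* Fix a vertex $i$. By (iii), the heights of W, SE, and $i$ are affinely independent. Add E, NW, and NE in this order. Each time, the previous points and the parents of the new point span an affine subspace of dimension at most $4<D$. By (iv), affine dependence is negligible. Thus the five spins at $i$ other than the SW one are linearly independent, outside a negligible event. By symmetry the same is true of any five spins at any vertex.

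*(vi) The determinant.* Take the triangle formed by $i$ and its SW and SE neighbors. Of the 15 edges, the one from $i$ to NE is placed last.

The other 14 forms are independent. A linear relation among them has zero coefficients at $i$ by (v), and then also at SW and SE. Their common kernel thus has dimension $3D-14$. By (v) again, the part of this kernel with $X_i=0$ has dimension at most $2(D-5)<3D-14$.

So some element of the kernel has $X_i\ne0$. This vector is orthogonal to the spins from $i$ to NW and to E, and hence to the plane of the parents of NE. It is therefore almost surely not orthogonal to the last spin, and the fifteenth form is independent of the others. By (iv), $\{Q_\triangle=0\}$ is negligible. ∎

In particular, $Q_\triangle\neq0$ almost surely in a zero-temperature state.

## VI. Real-space correlation functions

### A. Deformations that conserve the energy

Let $X=(X_i)$ consist of finitely many nonzero smooth functions of finitely many spins, the spins being regarded as free vectors in $\mathbb R^D$. It moves $s_x$ with velocity $\nabla_xX$. We write $XF$ for the resulting derivative, and ${\rm div}X=\sum_i\partial_{h_i}\cdot X_i$.

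This flow conserves every $L_\triangle$. Call $X$ a *flex* if $s_x\cdot\nabla_xX=0$ identically, so that the lengths are conserved too. Integration by parts then gives

$$\langle XF\rangle=-\langle F\,{\rm div}X\rangle \tag{6.1}$$

in every Gibbs state, and hence in every limit of Gibbs states. The temperature does not appear in this identity.

For each edge $x$ choose a triangle containing it. Where its $Q$ is nonzero, let $Y^x$ be the displacement of its vertices of least norm with $s_y\cdot\nabla_yY^x=\delta_{xy}$ for all $y$.

Fix a small $\epsilon$ in Lemma 3. Call a triangle *weak* if $Q_\triangle\le2\delta$, and let $N_\triangle$ be the set of vertices within two steps of it. Overlapping sets $N_\triangle$ of weak triangles form *clusters*. Let $W_i$ be the least integer $w\ge100$ such that all clusters within distance $w$ of $i$ have diameter at most $w/10$. By Lemma 3 and a Peierls count, $W_i$ has an exponential tail.

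Let $g_i=g(i/R)$, where $0\le g\le1$ is smooth, equals 1 on the unit disk, and vanishes outside radius 2. We flatten this profile on the clusters as follows. Mark each triangle independently with probability $\pi(Q_\triangle)$, where $\pi$ is smooth, equals 1 below $\delta$, and vanishes above $2\delta$. Let $\tilde g_i$ be the expected minimum of $g$ over the cluster of marked triangles containing $i$, taken to be $\{i\}$ if there is none. Then:

- $0\le\tilde g_i\le g_i$, and $\tilde g_i$ is a smooth function of finitely many $Q_\triangle$.
- $\tilde g$ is constant on $N_\triangle$ whenever $Q_\triangle\le\delta$.
- Near a given configuration, $\tilde g_i$ depends only on the cluster of $i$.
- $\tilde g_i-g_i$ and its first two derivatives with respect to any spins are bounded by $CW_i/R$.

The last property holds because $\tilde g_i$ is multilinear in the marking probabilities.

Let $\zeta$ be a rigid motion of the heights. It is either a translation $\zeta_i=e$ with $|e|=1$, or a rotation $\zeta_i=\Omega(h_i-h_o)$. Here $\Omega$ is antisymmetric and $o$ is a fixed vertex with $|o|=3R$. Define

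$$X=\tilde g\,\zeta-\sum_{x=(i,i+a_l)}(\nabla_x\tilde g)\,(s_x\cdot\zeta_i)\,Y^x . \tag{6.2}$$

This field is smooth, because $\nabla_x\tilde g$ vanishes near the singularities of $Y^x$. For a translation it is a flex.

For a rotation, define $h_i-h_o$ by summing spins along fixed paths. Then $r_x=s_x\cdot\nabla_xX$ vanishes on gradient configurations, though not on others. Equation (6.1) nevertheless holds in a zero-temperature state.

To see this, let $\chi$ be a product of smooth functions of the finitely many relevant $Q_\triangle$, each vanishing near 0 and equal to 1 above $\delta'<\delta$. The field $\chi(X-\sum_xr_xY^x)$ is a flex. On gradient configurations, $r_x$ and its derivatives with respect to the heights vanish. Also $X\chi=0$ there, since $X$ rotates rigidly the 15 spins of any triangle with $Q_\triangle<\delta$. Hence Eq. (6.1) holds with a factor $\chi$ inside both averages. Let $\delta'\to0$.

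Write ${\rm div}X=\sum_i\Sigma_i$, assigning each term of Eq. (6.2) to its vertex $i$. Since ${\rm tr}\,\Omega=0$, each $\Sigma_i$ contains $\nabla\tilde g$ or a derivative of $\tilde g$. It depends only on $\zeta_i$ and on the spins within distance $W_i/2$. Its first derivatives are bounded by $CW_i(1+|\zeta_i|)/R$.

Moreover, $\Sigma_i$ is invariant under the rigid motion $\zeta$. In computing $X\Sigma_i$ we may therefore replace $X$ by $X-g_i\zeta$. This difference vanishes at $o$, and near $i$ it is bounded by $CW_i(W_i+|\zeta_i|)/R$. Using Eq. (6.1) with $F={\rm div}X$, we obtain

$$\langle({\rm div}X)^2\rangle=-\sum_i\langle X\Sigma_i\rangle\le\frac C{R^2}\sum_{|i|\le3R}\langle W_i^5(1+|\zeta_i|^2)\rangle . \tag{6.3}$$

### B. Amplitude of the pinch point

For a translation, the right side of Eq. (6.3) is bounded. Take $F=\sum_x(\nabla_xg)\,e\cdot s_x$. Summation by parts gives

$$XF=-\sum_i(\nabla^2g)_i\,e\cdot X_i .$$

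We have $\langle|e\cdot X_i-g_i|\rangle\le C/R$ and $\sum_i|\nabla^2g|\le C$. Hence $\langle XF\rangle=\sum_x(\nabla_xg)^2+O(1/R)$, which tends to a positive constant. Equation (6.1) and the Schwarz inequality yield

$$\liminf_{R\to\infty}\langle F^2\rangle\ge c, \tag{6.4}$$

both at $T=0$ and for $T<T_0$.

At $T=0$, Theorem 1 gives $\langle F^2\rangle\to(\sigma_0/D)\lim\sum_x(\nabla_xg)^2$. This proves Theorem 2(a).

### C. Absence of long-range order

We claim that for a rotation, in a zero-temperature state,

$$\langle({\rm div}X)^2\rangle\le C\ln R . \tag{6.5}$$

This follows from Eqs. (6.3) and (4.5) once the factor $W_i^5$ is decoupled from the heights.

Let $n_0$ be a large multiple of $\ln R$. Except with probability $O(R^{-10})$, every cluster $\gamma$ within radius $4R$ has $|\gamma|\le n_0$ weak triangles. Divide the region into boxes of side $\ell=n_0^4$. In one box,

$$\sum_iW_i^5\le C\ell^2+C\sum_\gamma|\gamma|^7,$$

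where $\gamma$ runs over the clusters with $|\gamma|\le n_0$ within distance $\ell$ of the box.

Put $\beta=n_0^{-6}$, so that $\beta|\gamma|^7\le|\gamma|$. Expanding the product over clusters and using Lemma 3 gives

$$\Big\langle e^{\beta\sum|\gamma|^7}\Big\rangle\le\exp\sum_\gamma\epsilon^{|\gamma|}\big(e^{\beta|\gamma|^7}-1\big)\le e^{C\beta\ell^2},$$

where the middle sum is over all possible such clusters. Since $\beta\ell^2=n_0^2$, all boxes satisfy $\sum_iW_i^5\le C\ell^2$, except with probability $O(R^{-10})$. The exceptional event contributes $O(1)$ to Eq. (6.3), because $|\zeta_i|\le CR$.

Now write $h_i-h_o=(h_i-h_{i'})+(h_{i'}-h_o)$, where $i'$ is a fixed vertex in the box of $i$. The second part contributes at most $C\ln R$ by Eq. (4.5). For the first, split according to whether $W_i\le C\ln\ell$. Equation (4.5), the bound $|h_i-h_{i'}|\le C\ell$, and the exponential tail give

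$$\langle W_i^5|h_i-h_{i'}|^2\rangle\le C(\ln\ell)^6\le C\ln R .$$

This proves Eq. (6.5).

Let $X^j$ be the rotation field with $R=8^j$, for $j_0\le j\le J$ with $j_0$ a large constant and $3\cdot8^J<r$. Except with probability $Ce^{-cR}$, no cluster within radius $3R$ has diameter above $R/10$. In that case $X^j$ rotates all spins within radius $R/2$ rigidly. Also, ${\rm div}X^j$ does not depend on the heights there.

The fields $X^m$ with $m<j$ act only inside this radius. All fields and their derivatives are bounded by powers of $R$. Hence

$$\big|\langle{\rm div}X^m\,{\rm div}X^j\rangle\big|=\big|\langle X^m{\rm div}X^j\rangle\big|\le Ce^{-c8^j}.$$

Take $X=\sum_j\theta_jX^j$ with $\theta_j\propto1/j$ and $\sum_j\theta_j=1$. Then

$$\langle({\rm div}X)^2\rangle\le C\sum_j j\,\theta_j^2+\frac{C}{(\ln J)^2}\le\frac C{\ln J}. \tag{6.6}$$

Let $\mathcal R_\Omega$ be the generator of global rotations. On the events just described, $X^j(FF')=(\mathcal R_\Omega F)F'$. Equations (6.1) and (6.6), with $J\sim\ln r$, give

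$$|\langle(\mathcal R_\Omega F)F'\rangle|\le C_F\|F'\|_\infty(\ln\ln r)^{-1/2}.$$

A polynomial with zero rotational average is a finite sum of terms $\mathcal R_\Omega F$, because the Casimir operator is invertible on nontrivial representations. This proves Theorem 2(b).

For (c), let $\omega_x$ be the cube roots of unity forming the $\sqrt3\times\sqrt3$ pattern. They are invariant under all mirrors. The kernel

$$\mathcal J={\rm Re}(\omega_x\omega_y^*)\,\frac{e^{-|x-y|/R}}{R\,|x-y|}+\frac1{R\,|x-y|^4}$$

is admissible in Sec. III A, since $e^{-r/R}/r$ is also a positive superposition of the functions $K_0(mr)$.

Any limit $\mu'$ of Gibbs states as $T\to0$ has $\mathcal F(\mu')\le\mathcal F(\mu)$ for some zero-temperature state $\mu$ selected with this kernel. By (b), $\mathcal F(\mu)\to0$ as $R\to\infty$. Meanwhile $\mathcal F(\mu')$ tends to a positive multiple of the squared $\sqrt3\times\sqrt3$ moment of $\mu'$. That moment is therefore zero.

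### D. Correlation length

Suppose that a selected state at $T<T_0$ has $|\mathcal C|\le{\rm const}\times e^{-r/\xi}$. Then $S$ is continuous, and Eq. (6.4) gives $S_{11}(0,0)\ge c$.

The representation (4.1) holds for $S_{11}$ at $p=0$, with $|\lambda|\le e^{-\sqrt3/(2\xi)}$. Comparing $P_\lambda(0)$ with $P_\lambda(\pi/2)$ gives

$$c\le S_{11}(0,0)\le C(1+\xi)^2\,S_{11}(0,\pi/2). \tag{6.7}$$

Let $\tau(q)$ be the trace of the $2\times2$ spectral matrix of the $L_\triangle$. Within one layer, the sum of $L_\triangle$ over up triangles minus that over down triangles is the difference of the total spins of the two bounding rows. Hence $S_{11}(0,\pi/2)\le C\tau(0,\pi/2)$.

To bound $\tau$, take the horizontal Fourier component $p$ of $L_\triangle$ in each layer. Let $c_n$ be its covariance between layers $n$ apart. By Lemma 1 the matrix $(c_{n+m+1})_{n,m\ge0}$ is positive semidefinite. So $c_n=\int\lambda^{n-1}\nu(d\lambda)$ for $n\ge1$, with $|\lambda|<1$. Its Fourier series is

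$$f(k)=f(\pi)+2(1+\cos k)\int\frac{P_\lambda(k)}{(1+\lambda)^2}\,\nu(d\lambda),\qquad f(\pi)\ge0 .$$

Thus $|\partial_kf|\le Cf/|\sin k|$. The trace $\tau$ is the mean of two such functions, taken at $(p,k)$ and $(p+2\pi,k+\pi)$, and obeys the same bound.

Using the three directions, $|\nabla\ln\tau|\le C$ at a fixed distance from $\Gamma$ and $K$. Therefore $\tau(0,\pi/2)$ is at most a constant times the zone average of $\tau$, which is $O(T)$ by Eq. (5.4). Equation (6.7) becomes $c\le C(1+\xi)^2T$. This proves Theorem 2(d). ∎

## VII. Discussion

We have shown that the absence of order, the pinch points, and the dipolar tail found in Ref. 1 are properties of the model at every $D\ge5$. At finite $D$ the pinch point keeps its shape and changes only by the factor $\sigma_0/3\le1$. The flat band can acquire dispersion, but only in one sense, from $\Gamma$ toward $K$. For the Heisenberg model this is an exact $T\to0$ counterpart of the tendency seen at high temperatures [7], and it excludes $q=0$ order in the zero-temperature states.

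In the language of Ref. 11, Eq. (2.2) and Theorem 1 give $\langle|h_i-h_j|^2\rangle=[\sigma_0/(\sqrt3\pi)+o(1)]\ln|i-j|$. For $D\ge5$ the sheet of rigid triangles is thus crumpled, with the logarithmic law proposed for phantom membranes [20].

The threshold in Theorem 2 can be lowered by at most one if the evidence for order at $D=3$ [4–6] is correct. At $D=4$ the sphere in Eq. (5.1) is a circle, the average of $1/t'$ can diverge logarithmically, and our argument fails. This case remains open.

Three other questions are not settled here. First, we have not proved that $\sigma$ is bounded at $K$. The modulated part $\mathcal C_K$ is shown to vanish at large distances, but only at the slow rate of Theorem 2(b). Second, we bound the correlation length only from below. Third, apart from Theorem 2(c), the results on correlations concern selected states. Uniqueness of the Gibbs state at $T>0$ would remove this qualification.
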